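# Sticky Fjords and the Absence of Cusps in Laplacian Growth with Complex Logarithmic Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-logarithm solutions of the Laplacian growth equation for an infinite interface, with arbitrary complex coefficients of positive real part. We prove that a cusp can form only if the stagnation points lie within a bounded distance of finitely many explicit hyperplanes. This contains the theorem of Mineev-Weinstein and Ponce Dawson for real coefficients, and proves a precise form of their conjecture for complex ones. For well-separated data, the fjords follow the trajectories of one-dimensional sticky particles, with logarithmic error. For generic coefficients this classifies the singular data at large scales: they accumulate exactly on the configurations in which a stagnation point lies on another fjord. It also gives an exact law for the number of surviving fjords.

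&nbsp;

A gas that drives a viscous liquid out of a Hele-Shaw cell advances in fingers and leaves narrow fjords of liquid behind [1]. The underlying free-boundary problem, Laplacian growth, also models slow solidification and electrodeposition. Without surface tension it is ill-posed, and a smooth front may develop a cusp in finite time. One would like to know which fronts last forever, and what patterns they leave.

In this paper we study these questions for exact solutions whose fjords are tilted by arbitrary angles. Such fjords run into one another, and one might expect the collisions to create cusps. We show that well-separated fjords instead merge smoothly, like inelastic particles. At large scales the only danger is a fjord that begins on top of another one.

The liquid fills a domain $\Omega(t)$ of the plane $z=x+iy$ and is drawn toward $x=+\infty$. Its velocity potential $u$ and the normal velocity $V_n$ of the interface satisfy
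$$\Delta u=0\ \text{ in }\Omega(t),\qquad u=0,\ \ V_n=\partial_nu\ \text{ on }\partial\Omega(t),\qquad \nabla u\to(1,0)\ \text{ at infinity}.\tag{1}$$
Let $F(\cdot,t)$ map $H=\{\operatorname{Re}s>0\}$ conformally onto $\Omega(t)$, with $u=\operatorname{Re}s$. Then (1) becomes the Laplacian growth equation [2],
$$\operatorname{Re}(\bar F_tF')=1\qquad\text{for }\operatorname{Re}s=0 .\tag{2}$$

Polynomial solutions of such equations typically end in cusps [3], while logarithmic ones need not [4]. Mineev-Weinstein and Ponce Dawson [5] proved that the $N$-logarithm solutions of (2) stay smooth if all their coefficients are real and positive. For complex coefficients of positive real part, they conjectured smoothness for a broad range of data. The long-time behavior was examined further in [6], and the singularities were tracked numerically in [7]. In a channel, generic solutions that avoid cusps tend to a single finger [8,9], but nonreal coefficients produce cusps for a set of data of positive measure [10]. For a closed interface, the review [11] gives symmetric global examples and lists the classification of nonsingular data as open. We know of no earlier criterion that covers arbitrary complex coefficients and colliding fjords.

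Our main result is such a criterion for the infinite interface (Theorem 1). We also determine the resulting pattern (Theorem 2) and locate the singular data exactly in the large-scale limit (Theorem 3). No symmetry is assumed, and the imaginary parts of the coefficients need not be small.

Up to a rotation and a translation, the solutions of [5] are
$$F(s,t)=s+t+\sum_{k=1}^N\alpha_k\log\bigl(s+a_k(t)\bigr),\qquad a_k\in H,\tag{3}$$
with principal logarithms. We fix $\alpha_k=m_k(1+iv_k)$, where $m_k>0$ and $v_k\in\mathbb R$. The constants of motion found in [5] are
$$b_k=x_k+iy_k=F(\bar a_k,t).\tag{4}$$
The $k$th fjord begins near $b_k$ and points in the direction $\alpha_k$. We call the $b_k$ stagnation points.

For a nonempty index set $I$, put $\alpha_I=\sum_{k\in I}\alpha_k=m_I(1+iv_I)$ and $\theta_I=\arg\alpha_I$, and define the straight line
$$\phi_I(x)=\frac1{m_I}\sum_{k\in I}m_k\bigl(y_k+v_k(x-x_k)\bigr).\tag{5}$$
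We call $\alpha$ *nonresonant* if $v_I\ne v_J$ for all disjoint nonempty $I,J$. Almost every $\alpha$ is nonresonant. We also write
$$Z_k=\operatorname{Im}\bar a_k,\qquad d_{kl}=|\bar a_k+a_l|,\qquad |b|=\max_k|b_k|,\qquad \Lambda=\Lambda(t)=\log(3+|t|+|b|),$$
and $\Lambda_0=\Lambda(0)$. The $d_{kl}$ are symmetric, dominate $|a_k-a_l|$, and obey the triangle inequality. We use $\log^\pm d=\max(0,\pm\log d)$. Constants in $O(\cdot)$ depend only on $\alpha$, except in arguments about a sequence, where they may depend on the sequence.

We call $F$ *regular* if the $a_k$ are distinct, $F$ is injective on $\bar H$, and $F'$ has no zero there. To find when regularity persists, we proceed in five steps. The first two are known in substance [5,8,12].

(i) Write $g^*(s)=\overline{g(-\bar s)}$. The rational function $R=F_t\,(F')^*+F'\,(F_t)^*$ equals $2\operatorname{Re}(\bar F_tF')$ on the imaginary axis and tends to $2$ at infinity. Its only possible poles are simple ones at $\bar a_k$, with residues $-\bar\alpha_k\dot b_k$, and at their mirror images. So (2) holds exactly when $b$ is constant.

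Suppose $F'\neq0$ on $\bar H$. If a variation $\delta a$ at fixed $t$ gives $\delta b=0$, the same computation gives $\operatorname{Re}(\delta F/F')=0$ on the axis. Since $\delta F/F'$ is holomorphic and vanishes at infinity, $\delta a=0$. Thus (4) defines a smooth ODE for $a$.

The bounded function $P=F_t/F'$ has real part $|F'|^{-2}$ on the axis, so $\operatorname{Re}P>0$ on $\bar H$. The map $F$ is constant along the characteristics $\dot s=-P$, whose backward flow sends $\bar H$ injectively into $H$. Hence injectivity persists forward in time and $\Omega(t)$ shrinks. Each $\bar a_k$ is a characteristic, so $\operatorname{Re}a_k$ strictly decreases.

(ii) The real and imaginary parts of (4) are
$$x_k=t+\operatorname{Re}a_k+\sum_lm_l\log d_{kl}+O(1),\qquad y_k=Z_k+\sum_lm_lv_l\log d_{kl}+O(1).\tag{6}$$
If $\operatorname{Re}a_k\ge1$, all $d_{kl}\geq1$, so $\operatorname{Re}a_k\le x_k-t+O(1)$. Put $r=3+\max|a_l|$. The first equation gives $\log^-d_{kl}=O(e^\Lambda+\log r)$, and the second then gives $r=O(e^\Lambda+\log r)$. Therefore
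$$|a_k|=O(e^\Lambda),\qquad \log^+d_{kl}=O(\Lambda),\qquad \log^-d_{kl}=O(e^\Lambda).\tag{7}$$
As $d_{kk}=2\operatorname{Re}a_k$, the $a_k$ stay in a compact subset of $H$ for bounded times. They cannot coalesce, because the $b_k$ are distinct.

Suppose that a regular solution has finite lifetime $T$. A subsequential limit of $F$ as $t\to T$ has the form (3), has the same $b$, and is univalent in $H$ by Hurwitz's theorem. Its derivative must vanish somewhere on the imaginary axis, since otherwise the ODE would continue.

(iii) We next magnify the map near its singularities. Take a sequence $F_n$ of maps (3), univalent in $H$, with real numbers $\tau_n$ and bounded scales $\rho_n>0$. Along a subsequence,
$$\rho_n\to c\ge0,\qquad (a_k+i\tau_n)/\rho_n\to q_k\in\bar H\cup\{\infty\}.$$
Indices with the same finite limit $q_J$ form a *group* $J$. We assume there is at least one group. With $z_n=F_n(i\tau_n+\rho_n)$, we have locally uniformly in $H$
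$$F_n(i\tau_n+\rho_ns)-z_n\to G(s)-G(1),\qquad G(s)=cs+\sum_J\alpha_J\log(s+q_J).\tag{8}$$
The limit is nonconstant, hence univalent. A group is *interior* if $\operatorname{Re}q_J>0$. Otherwise it is a *boundary* group, and we write $q_J=-i\sigma_J$.

Univalence forces boundary groups to be ordered:
$$\sigma_I<\sigma_J\quad\Longrightarrow\quad v_I\ge v_J .\tag{9}$$
Indeed, the straight paths from $1$ to $+\infty$, $i\sigma_J$ and $i\sigma_I$ leave the point $1$ in counterclockwise order. Their images under $G$ are arcs to infinity that meet only at $G(1)$, so they have the same cyclic order at infinity. The first has an asymptotic direction in $(-\pi/2,\pi/2)$. The other two have directions $\pi+\theta_J$ and $\pi+\theta_I$. Hence $\theta_J\le\theta_I$.

(iv) The sum $\sum_{j,l\in I}\bar\alpha_j\alpha_l\log(\bar a_j+a_l)$ is real, since conjugation exchanges $j$ and $l$. Let $F_I$ be the map (3) with the terms $l\in I$ omitted. Then, for every $z$,
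$$m_I\bigl(\operatorname{Im}z-\phi_I(\operatorname{Re}z)\bigr)=\sum_{j\in I}\operatorname{Im}\bigl[\bar\alpha_j(z-b_j)\bigr]=\sum_{j\in I}\operatorname{Im}\bigl[\bar\alpha_j(z-F_I(\bar a_j))\bigr].\tag{10}$$

Apply this to a group $I$ in (iii), with $z=z_n$. For $j\in I$ and $l\notin I$, the ratio $(i\tau_n+\rho_n+a_l)/(\bar a_j+a_l)$ has a finite nonzero limit. So $z_n-F_I(\bar a_j)=\alpha_I\log\rho_n+O(1)$. The large term drops out of (10), because $\bar\alpha_I\alpha_I$ is real. Using also (8) near $s=\bar q_k$, we obtain
$$\begin{aligned}\operatorname{Im}z_n-\phi_I(\operatorname{Re}z_n)&=O(1)&&\text{for every group }I,\\ b_k-z_n&=O(1)&&\text{for }k\text{ in an interior group}.\end{aligned}\tag{11}$$

(v) Suppose now that $F_n'(i\tau_n)=0$ for all $n$. We claim that the scales can be chosen so that one of the following holds.

- **(A)** Some $k$ in an interior group has $v_k\ne v_I$, where $I$ is another group or a single other member of the group of $k$.
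- **(B)** Two different groups have $v_I=v_J$, although the $v_j$ with $j\in I\cup J$ are not all equal.

Put $p_k=a_k+i\tau_n$, so that $1+\sum\alpha_k/p_k=0$. Along a subsequence, $|p_k|$ is smallest for a fixed index $k_0$, and $|p_{k_0}|\le\sum|\alpha_k|$. Choose
$$\rho_n=\min\bigl(\{1\}\cup\{|p_l|:v_l\ne v_{k_0}\}\bigr).$$
Then $k_0$ belongs to a group. If there is a group at $q=0$, all its members have slope $v_{k_0}$.

Assume that (A) fails. We choose an angle $\psi\in(-\pi/2,\pi/2)$ such that
$$\operatorname{Re}(e^{-i\psi}\alpha_J/q_J)\ge0\quad\text{whenever }q_J\ne0,$$
with $\psi=\theta_{k_0}$ if there is a group at $0$.

If an interior group exists, all groups have the same argument, and we take it for $\psi$. The inequality is then strict for the interior groups. If there is none, the left side equals $|\alpha_J|\sin(\psi-\theta_J)/\sigma_J$. By (9) we can take $\psi$ between the arguments of the groups with $\sigma<0$ and those with $\sigma>0$, and equal to that of the group at $0$ if there is one.

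Multiply $1+\sum\alpha_k/p_k=0$ by $\rho_ne^{-i\psi}$ and take real parts. The members of a group at $0$ contribute positive terms, which we discard. In the limit,
$$0\ \ge\ c\cos\psi+\sum_{q_J\ne0}\operatorname{Re}(e^{-i\psi}\alpha_J/q_J).$$
Every term must vanish. So $c=0$, there is no interior group, and all groups have argument $\psi$.

Since $c=0$, some $l$ with $v_l\ne v_{k_0}$ lies in a group $J$ with $|q_J|=1$. This cannot be the only group, for then $\rho_nF_n'(i\tau_n)\to\alpha_J/q_J\ne0$. Pair $J$ with the group of $k_0$, or with any other group if $k_0\in J$. This gives (B) and proves the claim.

Let $\delta(b)$ be the smallest of the numbers
$$\begin{aligned}&|y_k-\phi_I(x_k)|,&&k\notin I,\ \ v_k\ne v_I,\\ &|\phi_I(0)-\phi_J(0)|,&&I\cap J=\emptyset,\ \ v_I=v_J,\ \ (v_j)_{j\in I\cup J}\text{ not all equal},\end{aligned}\tag{12}$$
with $\delta=\infty$ if the list is empty. By (11), alternative (A) makes a number of the first kind bounded, and (B) one of the second kind. Thus no sequence of univalent maps with boundary critical points can have $\delta\to\infty$. Together with (ii), this proves our first result.

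**Theorem 1.** *For all $\alpha_1,\dots,\alpha_N$ of positive real part there is a constant $C$ such that every regular initial map (3) with $\delta(b)\ge C$ evolves into a solution that is regular for all later times.*

If all $\alpha_k$ have the same argument, then $\delta=\infty$ and there is no condition. This case includes the theorem of [5]. In general, each number in (12) is the modulus of a nonzero real-linear function of $b$. The values of $b$ that can lead to a cusp therefore occupy only a fraction $O(1/L)$ of the set $|b|\le L$.

We turn to the pattern that these solutions leave. Fix distinct $b_k$. For large negative $t$, Eq. (4) is a fixed-point problem for a contraction of the polydisc $|\bar a_k-b_k+t|\le|t|/2$. The resulting map has $\operatorname{Re}F'>0$ on $\bar H$ and is therefore regular. Its forward continuation will be called the *incoming solution*. It starts from an asymptotically flat front, and it depends continuously on $b$ as long as it exists.

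We compare it with sticky particles on a line [13]. Particle $k$ is born at time $x_k$ and position $y_k$, with mass $m_k$ and velocity $v_k$. Particles move freely and stick together on collision, conserving mass and momentum. A cluster $I$ is therefore at $\phi_I(t)$ at time $t$.

Let $Y_k(t)$ be the position of particle $k$, extended by $\phi_k(t)$ before its birth. The *forest* is the set of points $x+iY_k(x)$ with $x\ge x_k$. For $N\ge2$, define
$$D(b)=\min\{|Y_j(x_k)-y_k|:\ j\ne k,\ x_j\le x_k\}.\tag{13}$$
If a birth ever coincides with another particle, we stop and set $D=0$. Thus $D=0$ means that a stagnation point lies on another branch of the forest. We now assume that $D\ge C\Lambda_0$, where $C=C(\alpha)$ is sufficiently large.

(vi) We need two facts about the particles. Write $j\prec k$ if $Y_j<Y_k$ at time $\max(x_j,x_k)$. This is a total order, since particles never cross and each is born away from the others. Let $V=\max|v_k|$ and $h=D/(8V+8)$. All $Y_k$ are $V$-Lipschitz, so
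$$|Y_j(t)-Y_k(t)|\ge D/2\qquad\text{if } j\ne k,\ \ x_j\le x_k+h,\ \ |t-x_k|\le h,\tag{14}$$
and the sign of the difference agrees with $\prec$.

The second fact is the projection formula for sticky particles [14], which we adapt to allow births. For $n$ ordered indices, let $\Pi$ be the orthogonal projection onto the cone $w_1\le\dots\le w_n$, for the norm $(\sum m_jw_j^2)^{1/2}$. Summation by parts shows that a nondecreasing $w$ equals $\Pi g$ when
$$S_i:=\sum_{j\le i}m_j(g_j-w_j)\ge0,\quad\text{with equality if } i=n\text{ or }w_i<w_{i+1}.\tag{15}$$

Call an ordered set $K$ *cohesive* if $v_{K'}\ge v_{K''}$ whenever $K$ is cut into an initial part $K'$ and a final part $K''$. Equivalently, the polygon with successive edges $\alpha_k$, $k\in K$, lies on or above its chord. A concatenation of cohesive sets with nonincreasing slopes is cohesive, because their chords form a concave chain. Hence every sticky cluster is cohesive.

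Take $g=\phi(t):=(\phi_j(t))_j$ and $w=Y(t)$. The sums $S_i$ vanish between clusters and are nondecreasing in time inside them. So
$$Y(t)=\Pi\phi(t)\tag{16}$$
for the particles already born, in the order $\prec$. By (14), this remains true if we add or remove particles with $|t-x_k|\le h/2$.

(vii) Say that $F$ is *$M$-isolated* if
$$\operatorname{Re}a_k\le M\quad\Longrightarrow\quad d_{kl}>M\operatorname{Re}a_k\ \text{ for all } l\ne k .\tag{17}$$
This condition becomes stronger as $M$ grows. We claim that there is $M=M(\alpha)\ge2$ for which every univalent $M$-isolated map has two properties. First, if $\alpha$ is nonresonant, $F'$ has no zero on the imaginary axis. Second, for every real $y$,
$$\sum_{j,l:\ Z_j\le y<Z_l}m_jm_l(v_j-v_l)\log^-d_{jl}\ \ge\ -M .\tag{18}$$

Suppose that $n$-isolated maps $F_n$ give counterexamples with $M=n$. In any limit (8), condition (17) allows an interior group only if it is the sole group and consists of one index. This excludes (A), and nonresonance excludes (B). The first property follows from (v).

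For (18), pass to a subsequence along which the order of the $Z_k$ and the position of the cut $y$ among them are fixed. We may also assume that all ratios among the $d_{jl}$ and $1$ converge in $[0,\infty]$. Call a set $K$ *tight* if $\rho_n=\max_{j,l\in K}d_{jl}$ is bounded and $d_{jl}/\rho_n\to\infty$ for $j\in K$, $l\notin K$.

Every tight set is cohesive in the order of the $Z_k$. We prove this by induction on its size, the case of one index being trivial. For $|K|\ge2$, magnify at the scale $\rho_n$ around $\tau_n=Z_j$, with $j\in K$. The groups partition $K$, and all are boundary groups. There are at least two of them, by the choice of $\rho_n$. Each is tight, hence cohesive, and their slopes are nonincreasing by (9). So $K$ is cohesive.

Now choose sequences $1=r_0\gg r_1\gg\dots\gg r_p$ that represent the different rates at which the $d_{jl}$ tend to zero. For $\nu\ge1$, the relation $d_{jl}=O(r_\nu)$ is symmetric and transitive, and its classes are tight. Moreover,
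$$\log^-d_{jl}=\sum_{\nu\ge1:\ d_{jl}=O(r_\nu)}\log(r_{\nu-1}/r_\nu)+O(1).$$
Up to $O(1)$, the left side of (18) is therefore
$$\sum_{\nu\ge1}\log(r_{\nu-1}/r_\nu)\sum_K m_{K'}m_{K''}(v_{K'}-v_{K''})\ \ge0,$$
where $K$ runs over the classes at level $\nu$ that $y$ cuts into nonempty parts $K',K''$. This contradiction proves the claim.

We double $M$, so that the first property also holds for limits of $M$-isolated maps. From now on $M$ is fixed.

(viii) Call $k$ *active* once $\operatorname{Re}a_k\le M$, and let $t_k$ be its activation time. By (6) and (7),
$$\bar a_k=b_k-t+O(\Lambda)\ \ \text{ until activation},\qquad t_k=x_k+O(\Lambda_0).\tag{19}$$
By (ii), $k$ cannot remain inactive beyond the time $x_k+O(1)$.

For a set $I$ of active indices, (10) with $z=t$ and the bound (7) give
$$\sum_{j\in I}m_j\bigl(\phi_j(t)-Z_j\bigr)=\sum_{j\in I,\ l\notin I}m_jm_l(v_j-v_l)\log^-d_{jl}+O(\Lambda).\tag{20}$$
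Inactive indices $l$ contribute nothing to the right side. Take for $I$ the connected component of an active $k$ in the graph with edges $d_{jl}<1$. We find
$$Z_k(t)=\phi_I(t)+O(\Lambda)\quad\text{for some } I\ni k .\tag{21}$$
Equations (19)–(21) do not use any assumption on $D$.

Suppose that $F$ is $M$-isolated up to time $t$. Then the active $Z_k$ are distinct, because $d_{kl}>\operatorname{Re}a_k+\operatorname{Re}a_l$. Their order therefore does not change in time. Label them $1,\dots,n$ increasingly, and form the sums (15) with $g=\phi(t)$ and $w=Z$. By (18) and (20), $S_i\ge-O(\Lambda)$. By (20), $S_i=O(\Lambda)$ if $i=n$ or $Z_{i+1}-Z_i\ge1$.

We correct these relations to exact ones. Close all gaps smaller than $1$, obtaining $\tilde Z=Z+O(1)$. Put $\tilde S_i=0$ at the remaining gaps and at $i=0,n$, and put $\tilde S_i=\max(S_i,0)$ elsewhere. Then (15) holds for $\tilde Z$ and
$$g_j=\tilde Z_j+(\tilde S_j-\tilde S_{j-1})/m_j=\phi_j(t)+O(\Lambda).$$
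Since $\Pi$ is nonexpansive, $Z=\Pi\phi(t)+O(\Lambda)$.

For large $C$ we have $|t_k-x_k|\le h/2$, so (16) applies to the active set. As long as the order of the active $Z_k$ agrees with $\prec$, we thus have
$$Z_k(t)=Y_k(t)+O(\Lambda)\quad\text{for all active }k.\tag{22}$$
The two orders do agree, by induction on the activation times. At such a time, (22) holds for the old indices by continuity and for the new ones by (19). The error is $O(\Lambda_0)$. By (14), each new index is therefore inserted at the place prescribed by $\prec$.

(ix) It remains to show that isolation is never lost. Let $\kappa=1+\frac\pi2\sum|\alpha_l|$. By (3), $\operatorname{Re}F(s,t)>t-\kappa$ if $|s+a_l|\ge1$ for all $l$. Since $\Omega(t)$ shrinks, we obtain the following principle.

*If a connected set in $\Omega(t)$ lies in $\{\operatorname{Re}z\le x\}$ and $x+\kappa\le t$, then its preimage at time $x+\kappa$ lies in the union of the unit discs around the $-a_l$. In particular, the preimage has diameter at most $2N$.*

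Condition (17) holds for large negative $t$. Suppose that it first fails at $t^*$, so that $\operatorname{Re}a_k\le M$ and $d_{kl}\le M\operatorname{Re}a_k$ for some $l\neq k$. The estimates (19) and (22) hold up to and including $t^*$.

On the segment from $\bar a_k$ to $\bar a_l$ we have $\operatorname{Re}s=O(1)$ and $|s+a_j|\le(1+M)d_{kj}$ for every $j$. By (6), its image joins $b_k$ to $b_l$ within $\{\operatorname{Re}z\le x\}$, where $x=x_k+O(1)$. In particular $x_l\le x_k+O(1)$.

Put $t'=\min(t^*,x+\kappa)$. Then $|Z_k(t')-Z_l(t')|=O(1)$. This is immediate if $t'=t^*$, and otherwise it follows from the principle above. On the other hand, $t'=x_k+O(\Lambda_0)$, so (14), (19) and (22) give
$$|Z_k(t')-Z_l(t')|\ge D/2-O(\Lambda_0).$$
This is a contradiction for large $C$. Hence the solution is $M$-isolated throughout its life. For nonresonant $\alpha$, steps (ii) and (vii) show that its life is infinite.

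(x) Finally we pass to the physical plane. Let $z=x+iy\in\Omega(t)$ with $x+\kappa\le t$. At time $x+\kappa$ we have $z=F(s)$, with $|s+a_j|<1$ for some $j$, which is necessarily active. The real part of (3) gives $\sum m_l\log|s+a_l|=O(1)$. Each logarithm is at most $O(\Lambda(x))$, so each is $O(\Lambda(x))$ in absolute value. The imaginary part of (3) then gives
$$y=\operatorname{Im}s+O(\Lambda(x))=Y_j(x)+O(\Lambda(x)),\qquad x\ge x_j-O(\Lambda_0).$$

Conversely, let $x_k\le x\le t-\kappa$. Follow a path in $\Omega(t)$ from $b_k$ until it first reaches real part $x$. By the principle in (ix), the preimage of its endpoint at time $x+\kappa$ is within $2N$ of $\bar a_k$. The same calculation places the endpoint within $O(\Lambda(x))$ of $x+iY_k(x)$. We have proved the following.

**Theorem 2.** *For every $\alpha$ there is $C$ such that, if $D(b)\ge C\log(3+|b|)$, the incoming solution satisfies throughout its life*
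$$\bar a_k(t)=\max(x_k-t,0)+iY_k\bigl(\max(t,x_k)\bigr)+O(\Lambda(t)).$$
*For $x\le t-\kappa$, every point of $\Omega(t)$ with real part $x$ is within $O(\Lambda(x))$ of the forest, and every point of the forest with real part $x$ is within $O(\Lambda(x))$ of $\Omega(t)$. If $\alpha$ is nonresonant, the solution is regular for all time.*

The condition on $D$ identifies the true obstruction. Let $\alpha$ be nonresonant, and let $\mathcal B$ be the set of $b$ whose incoming solution has a finite lifetime. We examine the magnified data $Lb$ as $L\to\infty$.

(xi) Suppose $D(b)>0$. Then $D(b')\ge D(b)/4$ for all $b'$ near $b$. This follows by induction on the births. As long as the two orders agree, (16) keeps the trajectories within $O(|b-b'|)$ of each other, and (14) puts the next birth in the same place in the order. Since $D(Lb')=LD(b')$, Theorem 2 shows that $\operatorname{dist}(Lb,\mathcal B)\ge cL$ for some $c>0$ and all large $L$.

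(xii) Suppose $D(b)=0$. We first simplify the configuration. Let $k$ be a particle whose birth gives the earliest coincidence. Keep fixed the set $E$ of particles born earlier. If $k$ coincides only with other newborn particles, include one of them in $E$.

Move $b_k$ slightly forward along the branch of the forest of $E$ on which it lies, to a time at which $E$ has no collision. Delay all the remaining births slightly more, to distinct times. This gives data $b'$ arbitrarily close to $b$, in which $k$ is born on a cluster $I\subset E$. Fix a time $t>x_k'$ so close to $x'_k$ that no other birth or collision can intervene.

Now shift $y_k'$ by $\pm\eta$. Also move the later stagnation points by at most $\eta$, off the finitely many lines (5), so that the resulting data $b^\pm$ have $D>0$. Since $v_k\ne v_I$, for one sign the particle escapes from $I$, and for the other it is absorbed after a time $O(\eta)$. The two values of $Y_k(t)$ differ by $\gamma+O(\eta)$, where
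$$\gamma=\frac{m_I}{m_I+m_k}\,|v_I-v_k|\,(t-x_k')>0 .$$

Suppose that the segment from $Lb^-$ to $Lb^+$ misses $\mathcal B$. Then $Z_k(Lt)/L$ is continuous along it. By Theorem 2, its end values differ by $\gamma+O(\eta)+o(1)$. But by (21) it stays within $O(\eta)+o(1)$ of the at most $2^N$ numbers $\phi_J(t)$ computed from $b'$. This is impossible for small $\eta$ and all large $L$. The segment therefore meets $\mathcal B$, and we arrive at the classification.

**Theorem 3.** *Let $\alpha$ be nonresonant, $N\geq2$ and $b\in\mathbb C^N$. Then $\operatorname{dist}(Lb,\mathcal B)=o(L)$ as $L\to\infty$ if and only if $D(b)=0$, that is, if and only if a stagnation point lies on another branch of the forest.*

These results also determine the outcome of the competition between fingers. Under the hypotheses of Theorem 2 with $\alpha$ nonresonant, (16) gives $Z(t)/t\to\Pi v$. By (15), the entries of $\Pi v$ are the slopes of the greatest convex minorant of the polygon formed by adding the $\alpha_k$ in the order $\prec$. Each edge of this minorant thus gives the direction of one surviving fjord.

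In particular, take $b_k=ikL$, so that $D=L$ and $\prec$ is the natural order. Assign $N$ given nonresonant coefficients to these points in a uniformly random order. We use the classical cycle argument [15], which was applied to sticky particles in [16].

Any cyclic arrangement of a subset of the coefficients has exactly one cohesive rotation. It starts at the vertex lowest relative to the chord, which is unique by nonresonance. Given a permutation, rotate each of its cycles in this way, and list the cycles by increasing slope. This is a bijection from permutations to orderings, and it takes cycles to edges of the minorant.

**Corollary.** *For all sufficiently large $L$, each of these $N!$ solutions is regular for all time. The number of surviving fjords is distributed as the number of cycles of a uniform random permutation of $N$ objects. Its mean is $1+\frac12+\dots+\frac1N$, and all the fjords merge into one with probability $1/N$.*

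Thus, whereas well-separated real coefficients leave $N$ parallel fjords, randomly ordered complex ones leave about $\log N$ on average. The law does not depend on the values of the coefficients.

Our constants come from compactness. They are not explicit, and they depend on $N$ and $\alpha$. We have not determined the fine structure of $\mathcal B$ within a logarithmic distance of the set $D=0$, and we have not treated a channel or a closed interface. Estimates uniform in $N$ would be of particular interest, since they could carry the coarsening laws of ballistic aggregation [13] over to Laplacian growth.
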